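\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\om}{\omega}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WAP}{\mathrm{WAP}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tn}{\mathbin{\overline{\otimes}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

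\begin{document}

\title{Invariant means and almost periodicity for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weakly almost periodic elements of a locally compact quantum group need not carry an invariant mean, so that Ryll-Nardzewski's theorem fails for quantum groups. For a free product of two nontrivial unimodular discrete quantum groups, a mean exists only when both factors are groups. For the duals of the free orthogonal and the quantum permutation groups, it exists only in the amenable cases. Even the almost periodic elements may have no mean. In contrast, the completely almost periodic elements of every discrete quantum group have a unique invariant mean. They agree with the quantum Bohr compactification in mean square, but in general not in norm.
\end{abstract}

\maketitle

\section*{Introduction}

An invariant mean on the almost periodic functions of an arbitrary group was constructed by von Neumann \cite{vN}. Eberlein \cite{Eb} introduced the larger class of weakly almost periodic functions, and Ryll-Nardzewski \cite{RN1,RN2} proved that these also have a unique invariant mean, whether or not the group is amenable. This mean makes it possible to average over a non-amenable group. It underlies the splitting of a weakly almost periodic function into an almost periodic part and a null part, as well as the theory of weak mixing for general locally compact groups \cite{BR}.

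Weak almost periodicity makes sense over any locally compact quantum group. It was studied for duals of groups by Dunkl and Ramirez \cite{DR} and Granirer \cite{Gr}, and in general by Runde \cite{Ru1} and Hu, Neufang and Ruan \cite{HNR}. An invariant mean is known to exist for groups and for amenable quantum groups, the latter including all duals of groups. Daws \cite{Da2} isolated a canonical $C^*$-algebra of weakly almost periodic elements. Das and Daws \cite{DD} obtained a mean, for every locally compact quantum group, on the smaller algebra generated by the coefficients of unitary co-representations; see also \cite{DSV}. To our knowledge, it has remained open since \cite{Ru1} whether a mean always exists on the weakly almost periodic elements themselves.

A second question concerns the approximation of almost periodic elements by coefficients of finite-dimensional co-representations. The closed span of these is, for discrete quantum groups, So\l tan's quantum Bohr compactification \cite{So}. Chou \cite{Ch} and Rindler \cite{Ri} found that it can be smaller than the space of almost periodic elements, even for duals of compact groups. Runde \cite{Ru2} proposed \emph{complete} almost periodicity as a replacement, and Daws \cite{Da1} showed that a slightly stronger condition does recover the Bohr compactification for duals of [SIN] groups. Whether Runde's condition already suffices seems to have been unknown.

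We answer both questions in the negative, and we show what survives of the classical theory. A discrete quantum group $\Gamma$ comes with a chain of subspaces of $\ell^\infty(\Gamma)$,
\[
C(\mathfrak b\Gamma)\subseteq\CAP(\Gamma)\subseteq\AP(\Gamma)\subseteq\WAP(\Gamma),
\]
consisting of the Bohr compactification and of the completely almost periodic, almost periodic and weakly almost periodic elements. When $\Gamma$ is a group, the first three coincide and the fourth has an invariant mean. For quantum groups we prove the following.
\begin{enumerate}
\item $\WAP(\Gamma)$ has no invariant mean for a large class of free products and for the non-amenable duals of $O_F^+$ and $S_N^+$. There are unimodular examples in which $\AP(\Gamma)$ has none.
\item $\CAP(\Gamma)$ always has a unique invariant mean, and $C(\mathfrak b\Gamma)$ is dense in it for the resulting $L^2$-seminorm.
\item $C(\mathfrak b\Gamma)\neq\CAP(\Gamma)$ for the dual of a suitable profinite group.
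\end{enumerate}

Our proof of the density in (2) draws on Viselter's treatment of weak mixing \cite{Vi}. There, an invariant vector of a tensor product is read as a Hilbert--Schmidt intertwiner, twisted by the scaling group, whose spectral subspaces yield finite-dimensional sub-representations. A similar reading applies to the unit invariant vector $t_\alpha$ of $\alpha\otimes\bar\alpha$, where $\alpha$ is a representation of the compact dual of $\Gamma$. This vector is the quantum form of the cancellation $gg^{-1}=e$. As an operator it has Hilbert--Schmidt norm one, but its operator norm is typically small when $\alpha$ has large dimension. Weak almost periodicity is tested on product states, which see only the operator norm. Long cancellations are thus nearly invisible to it, and functions on the boundary of a free product become weakly almost periodic. Complete almost periodicity can be tested on $t_\alpha$ itself, and this restores the martingale argument behind Ryll-Nardzewski's theorem. For duals of compact groups, the smallness of the operator norm was already exploited by Chou \cite{Ch}.

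Section~\ref{sec:prelim} fixes notation. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:means}. In Subsection~\ref{sub:free} we apply it to free quantum groups and to fixed points, and in Subsection~\ref{sub:bohr} to the Bohr compactification. Section~\ref{sec:open} lists some open questions, and three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the first variable. For a vector $\xi$ we put $\om_\xi:=\langle\,\cdot\,\xi,\xi\rangle$ and $\xi^*:=\langle\,\cdot\,,\xi\rangle$. The algebraic, minimal and normal spatial tensor products of algebras are denoted by $\odot$, $\tmin$ and $\tn$.

Throughout, $\Gamma$ is a discrete quantum group and $\G$ is its compact dual. We refer to \cite{NT,Wo} for the facts recalled here. By a \emph{representation} of $\G$ we mean a finite-dimensional unitary one. Such a representation $\alpha$ has a Hilbert space $H_\alpha$, coefficients $u^\alpha_{ij}$ in the Hopf $*$-algebra $\Pol(\G)$, and a canonical positive invertible operator $Q_\alpha$ on $H_\alpha$. We have $Q_{\alpha\otimes\beta}=Q_\alpha\otimes Q_\beta$ and $d_\alpha:=\Tr(Q_\alpha)=\Tr(Q_\alpha^{-1})$. The quantum group $\Gamma$ is \emph{unimodular} if $Q_\alpha=1$ for all $\alpha$. It is a group if and only if every irreducible $\alpha$ is one-dimensional.

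We write
\[
M:=\ell^\infty(\Gamma)=\prod_{\alpha\in\Irr(\G)}B(H_\alpha),\qquad \ell^1(\Gamma):=M_* .
\]
An element $x\in M$ acts in every representation $\alpha$ by an operator $x_\alpha$, in such a way that $Tx_\alpha=x_\beta T$ for all intertwiners $T:H_\alpha\to H_\beta$. Functionals on $B(H_\alpha)$ are thereby viewed as elements of $\ell^1(\Gamma)$. The co-multiplication is given by $\Delta(x)_{\alpha,\beta}=x_{\alpha\otimes\beta}$, and the co-unit $\epsilon(x)$ is the value of $x$ in the trivial representation. The unitary antipode is a normal $*$-anti-automorphism $\Theta$ of $M$ such that $\Delta\Theta$ is the flip of $(\Theta\otimes\Theta)\Delta$. Up to the sign of the parameter, the scaling group acts on $B(H_\alpha)$ by conjugation with $Q_\alpha^{it}$.

Choose an orthonormal basis $(e_i)$ of $H_\alpha$ with $Q_\alpha e_i=q_ie_i$. The conjugate representation $\bar\alpha$ has an orthonormal basis $(\bar e_i)$ in which $Q_{\bar\alpha}\bar e_i=q_i^{-1}\bar e_i$ and
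\begin{equation}\label{eq:conj}
u^{\bar\alpha}_{ij}=(q_i/q_j)^{1/2}(u^\alpha_{ij})^* .
\end{equation}
The unit vector
\[
t_\alpha:=d_\alpha^{-1/2}\sum_iq_i^{1/2}\,e_i\otimes\bar e_i\in H_\alpha\otimes H_{\bar\alpha}
\]
is invariant. If $\alpha$ is irreducible, it spans the space of invariant vectors. Define states $\varphi_\alpha:=d_\alpha^{-1}\Tr(Q_\alpha^{-1}\,\cdot\,)$. Then $\varphi_{\alpha\otimes\beta}=\varphi_\alpha\otimes\varphi_\beta$, and
\begin{equation}\label{eq:marginal}
\om_{t_{\bar\alpha}}(1\otimes b)=\varphi_\alpha(b)\qquad(b\in B(H_\alpha)).
\end{equation}
The square of the operator norm of $t_\alpha$, viewed as a Hilbert--Schmidt operator, is
\[
c_\alpha:=\|Q_\alpha\|/d_\alpha .
\]
Evidently $c_\alpha\le1$ and $c_{\alpha\otimes\beta}=c_\alpha c_\beta$. For a unit vector $\xi\in H_\alpha$, the operator $(\om_\xi\otimes\id)(t_\alpha t_\alpha^*)$ has rank one and norm $\langle Q_\alpha\xi,\xi\rangle/d_\alpha$. By convexity,
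\begin{equation}\label{eq:small}
\|(\om\otimes\id)(t_\alpha t_\alpha^*)\|\le c_\alpha\qquad\text{for every state }\om\text{ of }B(H_\alpha).
\end{equation}

A \emph{unitary co-representation} of $\Gamma$ on a Hilbert space $\cH$ is a unitary $U\in B(\cH)\tn M$ with $(\id\otimes\Delta)(U)=U_{12}U_{13}$. Writing its components as $U_\alpha=\sum_{i,j}U^\alpha_{ij}\otimes e_{ij}$, this means that $u^\alpha_{ij}\mapsto U^\alpha_{ij}$ is a unital $*$-representation of $\Pol(\G)$. The coefficients $(\om\otimes\id)(U)$ of the finite-dimensional unitary co-representations span a Hopf $*$-subalgebra $\Pol(\mathfrak b\Gamma)$ of $M$; see \cite{So} and \cite[Proposition 2.3]{Vi}. Its norm closure is the \emph{quantum Bohr compactification} $C(\mathfrak b\Gamma)$.

For $\om\in\ell^1(\Gamma)$, the \emph{left} and \emph{right translations} are
\[
L_\om x:=(\om\otimes\id)\Delta(x),\qquad R_\om x:=(\id\otimes\om)\Delta(x)\qquad(x\in M).
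\]
Left translations commute with right translations. Those given by normal states are unital and completely positive, and on each side they are closed under composition.

For $Z\in M\tn M$, let $T_Z:\ell^1(\Gamma)\to M$ be the map $\om\mapsto(\om\otimes\id)(Z)$. We write $x\in\WAP(\Gamma)$ if $T_{\Delta(x)}$ is weakly compact, and $x\in\AP(\Gamma)$ if it is compact. By the theorems of Gantmacher and Schauder, one may equally use the map $\om\mapsto R_\om x$. Finally,
\[
\CAP(\Gamma):=\{x\in M:\Delta(x)\in M\tmin M\}.
\]
This is a unital $C^*$-algebra. Since $M$ is injective, it is the space of completely almost periodic elements of \cite{Ru2}.

Each of these three spaces is norm closed, self-adjoint, unital, and invariant under $\Theta$ and all translations. A \emph{left-invariant mean} on such a space is a state $m$ with $m\circ L_\om=\om(1)m$ for all $\om\in\ell^1(\Gamma)$, and right-invariant means are defined with $R_\om$. Composition with $\Theta$ exchanges the two kinds, so one exists if and only if the other does. We then say that the space \emph{has an invariant mean}.

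\section{Existence of invariant means}\label{sec:means}

\subsection{The main result}

The \emph{free product} $\Gamma_1*\Gamma_2$ of two discrete quantum groups is the dual of the compact quantum group $\G_1*\G_2$ whose Hopf $*$-algebra is $\Pol(\G_1)*\Pol(\G_2)$ \cite{Wa1}.

\begin{defn}
For a discrete quantum group $\Gamma$ that is not a group, set
\[
c(\Gamma):=\sup\{c_\alpha:\alpha\in\Irr(\G),\ \dim\alpha>1\}.
\]
\end{defn}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:wap} Let $\Gamma_1,\Gamma_2$ be discrete quantum groups. Assume that $\Gamma_1$ is not a group, that $c(\Gamma_1)<1$, and that $\Gamma_2$ is nontrivial. Then $\WAP(\Gamma_1*\Gamma_2)$ has no invariant mean.
\item\label{it:ap} If $\G_1,\G_2$ are nontrivial finite groups and $\G_1$ is perfect, then $\AP(\Gamma_1*\Gamma_2)$ has no invariant mean.
\item\label{it:cap} For every discrete quantum group $\Gamma$, there is a unique left-invariant mean $m$ on $\CAP(\Gamma)$, and it is right invariant. For $x\in\CAP(\Gamma)$, the only scalar in the norm closure of $\{R_\om x:\om\text{ is a normal state}\}$ is $m(x)1$.
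\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
\leavevmode
\begin{enumerate}
\item If $\Gamma_1$ is unimodular and not a group, then $c(\Gamma_1)\le1/2$. Together with Ryll-Nardzewski's theorem, this gives a dichotomy: for nontrivial unimodular $\Gamma_1,\Gamma_2$, the space $\WAP(\Gamma_1*\Gamma_2)$ has an invariant mean if and only if both factors are groups.
\item For $\G_1=SU_q(2)$, $0<|q|\le1$, the irreducible representation $\alpha$ of dimension $n+1$ has $c_\alpha=(1+q^2+\dots+q^{2n})^{-1}$. Hence $c(\Gamma_1)<1$ in this case too.
\item Part (\ref{it:ap}) applies to $\G_1=A_5$ and $\G_2=\mathbb Z/2\mathbb Z$. For this example, part (\ref{it:cap}) gives $\CAP(\Gamma)\ne\AP(\Gamma)$.
\item The obstruction in part (\ref{it:wap}) is a single projection in $\WAP(\Gamma)$. It therefore belongs to the $C^*$-algebra of \cite{Da2}, which has no left-invariant mean either.
\end{enumerate}
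\end{rem}

\subsection{Free products}

In this subsection $\Gamma=\Gamma_1*\Gamma_2$, with $\Gamma_1,\Gamma_2$ as in Theorem~\ref{thm:main}(\ref{it:wap}), and $c:=c(\Gamma_1)$. A \emph{letter} is a nontrivial irreducible representation of $\G_1$ or of $\G_2$. A \emph{word} is a finite, possibly empty, sequence of letters taken alternately from the two factors. We identify it with the tensor product of its letters. By \cite{Wa1}, the words form a complete list of pairwise inequivalent irreducible representations of $\G$. The conjugate of a word is obtained by reversing it and conjugating the letters.

Let $\cU$ be the set of words that do not begin with a letter of $\G_1$, the empty word included. Every word can be written uniquely as $\alpha u$, where $\alpha\in\Irr(\G_1)$ may be trivial and $u\in\cU$.

\begin{lem}\label{lem:fusion}
Let $u\in\cU$ and let $v$ be a word. All irreducible summands of $u\otimes v$ belong to $\cU$, unless $v=\bar u\beta u'$ for a letter $\beta$ of $\G_1$ and some $u'\in\cU$. In that case the same is true of the orthogonal complement of $t_u\otimes H_{\beta u'}$.
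\end{lem}

\begin{proof}
This is clear if $u$ is empty, so assume that it is not. If $v$ is empty, or if the last letter of $u$ and the first letter of $v$ come from different factors, then $u\otimes v$ is the word $uv$. Otherwise write $u=u_0\gamma$ and $v=\gamma'v_0$. Then $u\otimes v$ is the direct sum of the words $u_0\gamma''v_0$, where $\gamma''$ runs over the nontrivial summands of $\gamma\otimes\gamma'$, and, if $\gamma'=\bar\gamma$, of one copy of $u_0\otimes v_0$ embedded by means of $t_\gamma$.

Iterate this. Every summand obtained begins with a letter of $\G_2$, except for one that arises when all of $u$ is cancelled. This happens exactly when $v=\bar uv_1$, and the summand is then $t_u\otimes H_{v_1}$. Since $\bar u$ ends with a letter of $\G_2$, the word $v_1$ is either empty or of the form $\beta u'$.
\end{proof}

Call a letter \emph{large} if it comes from $\G_1$ and has dimension greater than one. Let $k(u)$ be the number of large letters in a word $u$. Then $k(\bar u)=k(u)$ and $c_u\le c^{k(u)}$.

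Define a central projection $z\in\ell^\infty(\Gamma_1)$ by $z_\alpha=1$ if $\alpha$ is large and $z_\alpha=0$ otherwise. Define a central projection $y\in M$ by
\[
y_{\alpha u}:=z_\alpha\qquad(\alpha\in\Irr(\G_1),\ u\in\cU).
\]
Thus $y$ is the indicator function of the words that begin with a large letter. Set
\[
Z:=\Delta(y)-y\otimes1,\qquad B:=\Delta_1(z)-z\otimes1,
\]
where $\Delta_1$ is the co-multiplication of $\Gamma_1$. Both are differences of two projections, hence self-adjoint contractions.

\begin{lem}\label{lem:kernel}
Let $\alpha\in\Irr(\G_1)$, $u\in\cU$, and let $v$ be a word. Then $Z_{\alpha u,v}=0$ unless $v=\bar u\beta u'$ with $\beta$ large and $u'\in\cU$. In that case, on $H_\alpha\otimes H_u\otimes H_{\bar u}\otimes H_\beta\otimes H_{u'}$,
\begin{equation}\label{eq:kernel}
Z_{\alpha u,v}=(B_{\alpha,\beta})_{14}\,(t_ut_u^*)_{23}.
\end{equation}
Consequently, every state $\om$ of $B(H_{\alpha u})$ satisfies
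\begin{equation}\label{eq:contract}
\|L_\om y-z_\alpha1\|=\|T_Z\om\|\le c^{k(u)} .
\end{equation}
\end{lem}

\begin{proof}
If a summand $u''$ of $u\otimes v$ belongs to $\cU$, then $y$ acts on $\alpha\otimes u''$ by the scalar $z_\alpha$, so $Z$ vanishes there. By Lemma~\ref{lem:fusion}, it remains to consider $v=\bar u\beta u'$ and the subspace $H_\alpha\otimes t_u\otimes H_\beta\otimes H_{u'}$. This carries the representation $\alpha\otimes\beta\otimes u'$, in which $y$ acts as $z_{\alpha\otimes\beta}\otimes1$. Formula \eqref{eq:kernel} follows. If $\beta$ is one-dimensional, then $\alpha\otimes\beta$ is irreducible of the same dimension as $\alpha$, so $B_{\alpha,\beta}=0$.

By \eqref{eq:kernel}, we have $-(t_ut_u^*)_{23}\le Z_{\alpha u,v}\le(t_ut_u^*)_{23}$. Applying $\om\otimes\id$ and using \eqref{eq:small}, we get $\|T_Z\om\|\le c_u\le c^{k(u)}$.
\end{proof}

\begin{prop}\label{prop:ywap}
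The projection $y$ belongs to $\WAP(\Gamma)$. Under the hypotheses of Theorem~\ref{thm:main}(\ref{it:ap}), it belongs to $\AP(\Gamma)$.
\end{prop}

\begin{proof}
For $k\ge0$, let $Z_k$ be the part of $Z$ supported on the pairs $(\alpha u,v)$ with $k(u)=k$. A normal functional on $M$ is an $\ell^1$-sum of functionals on the blocks. Splitting each of these into multiples of four states, we deduce from \eqref{eq:contract} that
\[
\Bigl\|T_Z-\sum_{k<n}T_{Z_k}\Bigr\|\le2c^n .
\]
The operator $T_{y\otimes1}$ has rank one. It therefore suffices to show that each $T_{Z_k}$ is weakly compact, respectively compact.

Under the hypotheses of Theorem~\ref{thm:main}(\ref{it:ap}), there are finitely many letters and all letters of $\G_1$ are large. Hence only finitely many words $\alpha u$ satisfy $k(u)=k$, and $T_{Z_k}$ has finite rank.

In general, write $Z_k=Z_k'+Z_k''$, according as $\alpha$ is one-dimensional or large. We apply Lemma~\ref{lem:blocks} to both terms. Observe that if $v=\bar u\beta u'$ with $\beta$ large and $k(u)=k$, then $\beta$ is the $(k+1)$-st large letter of $v$. So, $k$ being fixed, $v$ determines $u$ and $\beta$.

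If $\alpha$ is one-dimensional and $\beta$ is large, then $B_{\alpha,\beta}=1$. For each $u\in\cU$ with $k(u)=k$, consider the part of $Z_k'$ supported on
\[
\{\alpha u:\dim\alpha=1\}\times\{\bar u\beta u':\beta\text{ large},\ u'\in\cU\}.
\]
It is the image of the single matrix $t_ut_u^*\in B(H_u)\odot B(H_{\bar u})$ under a tensor product of two $*$-homomorphisms into $M$. So it lies in $M\odot M$. As $u$ varies, these rectangles are disjoint in each coordinate. Hence $T_{Z_k'}$ is weakly compact.

If $\alpha$ and $\beta$ are large, then $B_{\alpha,\beta}=-\Pi_{\alpha,\beta}$, where $\Pi_{\alpha,\beta}$ projects onto the sum of the one-dimensional sub-representations of $\alpha\otimes\beta$. Call large letters $\alpha,\alpha'$ \emph{associated} if $\alpha'\cong g\otimes\alpha$ for a one-dimensional representation $g$ of $\G_1$. By Frobenius reciprocity, $\Pi_{\alpha,\beta}\neq0$ if and only if $\alpha$ and $\bar\beta$ are associated.

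Let $C$ be a class of associated letters, and fix $\alpha_0\in C$. For $\alpha,\bar\beta\in C$, choose unitary equivalences $\alpha\cong g\otimes\alpha_0$ and $\beta\cong\bar\alpha_0\otimes g'$, with $g,g'$ one-dimensional. Tensoring by $g$ and $g'$ does not change the invariant subspaces, so $\Pi_{\alpha,\beta}$ is identified with $\Pi_{\alpha_0,\bar\alpha_0}$. It follows that the part of $Z_k''$ supported on
\[
\{\alpha u:\alpha\in C\}\times\{\bar u\beta u':\bar\beta\in C,\ u'\in\cU\}
\]
is again the image of a single matrix, and lies in $M\odot M$. As $(u,C)$ varies, these rectangles are disjoint in each coordinate and cover the support of $Z_k''$. Hence $T_{Z_k''}$ is weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (\ref{it:wap}) and (\ref{it:ap})]
Let $\pi$ be a large letter, let $\sigma$ be a letter of $\G_2$, and put $u_n:=(\sigma\pi)^n\in\cU$. Choose states $\om_n$ of $B(H_{u_n})$ and $\om_n'$ of $B(H_{\pi u_n})$. By \eqref{eq:contract},
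\begin{equation}\label{eq:two}
\|L_{\om_n}y\|\le c^n,\qquad\|L_{\om_n'}y-1\|\le c^n .
\end{equation}
A left-invariant mean on a space containing $y$ would thus take both the value $0$ and the value $1$ at $y$. Proposition~\ref{prop:ywap} gives the conclusion.
\end{proof}

\subsection{Completely almost periodic elements}

Now $\Gamma$ is an arbitrary discrete quantum group. The next result is a Liouville theorem. Its proof follows the classical martingale argument, cf.\ \cite{RN1}, in which a translation by a group element is undone by its inverse. Here the invariant vector $t_{\bar\eta}$ plays that role.

\begin{prop}\label{prop:liouville}
Let $\gamma$ be a representation of $\G$, not necessarily irreducible, and let $y\in\CAP(\Gamma)$ satisfy $R_{\varphi_\gamma}y=y$. Then $\Delta(y)_{\alpha,\gamma}=y_\alpha\otimes1$ for all $\alpha\in\Irr(\G)$.
\end{prop}

\begin{proof}
Write $P:=R_{\varphi_\gamma}$. We first prove that $y_\gamma=\epsilon(y)1$. Let $\delta>0$, and choose finitely many $a_i,b_i\in M$ such that
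\begin{equation}\label{eq:approx}
\Bigl\|\Delta(y)-\sum_ia_i\otimes b_i\Bigr\|\le\delta .
\end{equation}
Since $(\id\otimes P)\Delta(y)=\Delta(Py)=\Delta(y)$, this inequality persists when all $b_i$ are replaced by $\frac1n\sum_{j<n}P^jb_i$. Passing to a weak$^*$ cluster point and using the normality of $P$, we may assume that $Pb_i=b_i$ for all $i$.

For $b\in M$ with $Pb=b$, put $b^{(n)}:=b_{\gamma^{\otimes n}}$ and $D_n(b):=b^{(n+1)}-b^{(n)}\otimes1$. We have $(\id\otimes\varphi_\gamma)(b^{(n+1)})=b^{(n)}$, and so
\[
\varphi_\gamma^{\otimes(n+1)}\bigl(|D_n(b)|^2\bigr)=\varphi_\gamma^{\otimes(n+1)}\bigl(|b^{(n+1)}|^2\bigr)-\varphi_\gamma^{\otimes n}\bigl(|b^{(n)}|^2\bigr).
\]
The sum over $n$ telescopes and is at most $\|b\|^2$. Hence the left-hand side tends to $0$.

Let $\eta:=\gamma^{\otimes n}$ and $t:=t_{\bar\eta}\in H_{\bar\eta}\otimes H_\eta$. On $H_{\bar\eta}\otimes H_\eta\otimes H_\gamma$ consider
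\[
X:=y_{\bar\eta\otimes\eta\otimes\gamma}-y_{\bar\eta\otimes\eta}\otimes1 .
\]
Since $t$ is invariant, $X(t\otimes\zeta)=t\otimes(y_\gamma-\epsilon(y)1)\zeta$ for all $\zeta\in H_\gamma$. On the other hand, \eqref{eq:approx} gives
\[
\Bigl\|X-\sum_i(a_i)_{\bar\eta}\otimes D_n(b_i)\Bigr\|\le2\delta .
\]
Take the seminorm $Y\mapsto(\om_t\otimes\varphi_\gamma)(Y^*Y)^{1/2}$. By \eqref{eq:marginal}, the state $\om_t\otimes\varphi_\gamma$ restricts to $\varphi_\gamma^{\otimes(n+1)}$ on $B(H_\eta\otimes H_\gamma)$. Therefore
\[
\varphi_\gamma\bigl(|y_\gamma-\epsilon(y)1|^2\bigr)^{1/2}\le2\delta+\sum_i\|a_i\|\,\varphi_\gamma^{\otimes(n+1)}\bigl(|D_n(b_i)|^2\bigr)^{1/2}.
\]
Let $n\to\infty$ and then $\delta\to0$. As $\varphi_\gamma$ is faithful on $B(H_\gamma)$, we obtain $y_\gamma=\epsilon(y)1$.

For $\om\in\ell^1(\Gamma)$, the element $L_\om y$ lies in $\CAP(\Gamma)$ and is fixed by $P$. Hence $(L_\om y)_\gamma=\epsilon(L_\om y)1=\om(y)1$, which is the assertion.
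\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:cap})]
For $x\in\CAP(\Gamma)$, let $K_r(x)$ and $K_l(x)$ be the norm closures of the sets of right and left translates of $x$ by normal states. They are convex subsets of $\CAP(\Gamma)$, and they are norm compact because $x\in\AP(\Gamma)$.

Given a representation $\gamma$, any cluster point of the Ces\`aro means of $(R_{\varphi_\gamma}^nx)_n$ is fixed by $R_{\varphi_\gamma}$. By Proposition~\ref{prop:liouville}, the closed set
\[
F_\gamma:=\{y\in K_r(x):\Delta(y)_{\alpha,\gamma}=y_\alpha\otimes1\text{ for all }\alpha\}
\]
is nonempty. Since $F_{\gamma\oplus\gamma'}=F_\gamma\cap F_{\gamma'}$, compactness yields $y\in K_r(x)$ with $\Delta(y)=y\otimes1$. Applying $\epsilon\otimes\id$ shows that $y$ is a scalar. Using $\Theta$, we see that $K_l(x)$ contains a scalar as well.

If $\|R_\om x-\lambda1\|<\delta$ and $\|L_{\om'}x-\lambda'1\|<\delta$ for normal states $\om,\om'$, then $L_{\om'}R_\om x=R_\om L_{\om'}x$ is within $\delta$ of both $\lambda1$ and $\lambda'1$. So $K_r(x)$ and $K_l(x)$ contain exactly one scalar each, and it is the same one. Call it $m(x)1$.

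The map $m$ is homogeneous, positive and unital. For a normal state $\om$ we have $K_r(R_\om x)\subseteq K_r(x)$ and $K_l(L_\om x)\subseteq K_l(x)$, so $m(R_\om x)=m(x)=m(L_\om x)$. Given $x,x'$ and $\delta>0$, choose normal states $\om,\om'$ with $\|R_\om x-m(x)1\|<\delta$ and $\|R_{\om'}R_\om x'-m(x')1\|<\delta$. Then $R_{\om'}R_\om(x+x')$ is within $2\delta$ of $(m(x)+m(x'))1$. Hence $m$ is additive, and it is a two-sided invariant mean. Any left-invariant mean is constant on $K_l(x)$, so it equals $m$.
\end{proof}

All parts of Theorem~\ref{thm:main} are now proved.

\section{Applications}

\subsection{Free quantum groups and fixed points}\label{sub:free}

We refer to \cite{NT} for the free orthogonal quantum groups $O_F^+$, where $F\in GL_N(\mathbb C)$ and $F\bar F=\pm1$, and to \cite{Wa2} for the quantum permutation groups $S_N^+$.

\begin{cor}
Let $\Gamma$ be the dual of $O_F^+$ or of $S_N^+$. Then $\WAP(\Gamma)$ has an invariant mean if and only if $\Gamma$ is amenable, that is, if and only if $N\le2$ or $N\le4$, respectively.
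\end{cor}

\begin{proof}
Suppose that $\G'$ is a closed quantum subgroup of $\G$, with dual $\Gamma'$. The surjection $\Pol(\G)\to\Pol(\G')$ dualizes to a unital normal embedding $\ell^\infty(\Gamma')\subseteq\ell^\infty(\Gamma)$ that respects the co-multiplications. It maps $\WAP(\Gamma')$ into $\WAP(\Gamma)$, and normal functionals on $\ell^\infty(\Gamma')$ extend normally. So an invariant mean on $\WAP(\Gamma)$ restricts to one on $\WAP(\Gamma')$.

If $N\ge5$, block diagonal magic unitaries exhibit $S_3*S_{N-3}$ as a closed quantum subgroup of $S_N^+$. For $O_F^+$ with $N\ge3$, the normal form in \cite[Section 5]{BDV} lets us assume that $F=F_1\oplus F_2$ with $F_1$ of size $2$. Then $O_{F_1}^+*O_{F_2}^+$ is a closed quantum subgroup of $O_F^+$, the second factor is nontrivial, and $O_{F_1}^+\cong SU_q(2)$ for some $0<|q|\le1$. In both cases Theorem~\ref{thm:main}(\ref{it:wap}) applies, by Remark~\ref{rem:main}.

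In the remaining cases $\Gamma$ is amenable \cite{Ba,NT}, so there is an invariant mean on all of $\ell^\infty(\Gamma)$.
\end{proof}

The fixed point theorems of Ryll-Nardzewski and Kakutani fail as well, already for the translation action of $\Gamma$ on $\ell^\infty(\Gamma)$.

\begin{cor}
Let $\Gamma=\Gamma_1*\Gamma_2$ be as in Theorem~\ref{thm:main}(\ref{it:wap}). There is a nonempty weakly compact convex subset of $\ell^\infty(\Gamma)$ that is invariant under $R_\om$ for all normal states $\om$, but contains no common fixed point of these maps. In the setting of Theorem~\ref{thm:main}(\ref{it:ap}), it is norm compact.
\end{cor}

\begin{proof}
Take the norm closure of $\{R_\om y:\om\text{ is a normal state}\}$, with $y$ as in Proposition~\ref{prop:ywap}. A common fixed point $x$ satisfies $\Delta(x)=x\otimes1$, so it is a scalar $\lambda1$. If $\|R_\om y-\lambda1\|<\delta$, then applying $L_{\om_n}$ and $L_{\om_n'}$ from \eqref{eq:two} gives $|\lambda|\le\delta+c^n$ and $|\lambda-1|\le\delta+c^n$. This is impossible for small $\delta$ and large $n$.
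\end{proof}

\subsection{Relation to the quantum Bohr compactification}\label{sub:bohr}

Let $U$ be a unitary co-representation of $\Gamma$ on $\cH$. For $\xi\in\cH$, we regard $U(\xi\otimes1)$ as an operator from $\bigoplus_\alpha H_\alpha$ to $\cH\otimes\bigoplus_\alpha H_\alpha$.

\begin{defn}
A vector $\xi\in\cH$ is \emph{compact} if $U(\xi\otimes1)$ is a norm limit of finite sums $\sum_i\xi_i\otimes b_i$ with $\xi_i\in\cH$ and $b_i\in M$.
\end{defn}

See \cite[Section 6.1]{DD} for a related notion. The next proof adapts that of \cite[Proposition 2.15]{Vi}, with the mean of Theorem~\ref{thm:main}(\ref{it:cap}) doing the averaging, so that amenability is not needed. Its last step is a variant of the Kac quotient argument of \cite{So}.

\begin{prop}\label{prop:compact}
If $U$ has a nonzero compact vector, then it has a nonzero finite-dimensional sub-representation.
\end{prop}

\begin{proof}
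Let $\xi$ be a compact unit vector. For $S\in B(\cH)$ put
\[
g_S:=(\om_\xi\otimes\id)\bigl(U^*(S\otimes1)U\bigr)\in M .
\]
Then $\Delta(g_S)=(\om_\xi\otimes\id\otimes\id)(U_{13}^*U_{12}^*S_1U_{12}U_{13})$. Approximating $U(\xi\otimes1)$ by $\sum_i\xi_i\otimes b_i$ in the legs $1$ and $3$, we approximate $\Delta(g_S)$ in norm by elements of $M\odot M$. So $g_S\in\CAP(\Gamma)$, and $\theta(S):=m(g_S)$ defines a state of $B(\cH)$.

Suppose that $\|U(\xi\otimes1)-\sum_i\xi_i\otimes b_i\|\le\delta$, and let $f$ be the projection onto the span of the $\xi_i$. Then $\|g_{1-f}\|\le\delta^2$, so $\theta(f)\ge1-\delta^2$. Hence $\theta$ is normal. Let $h$ be its density operator.

If $S':=(\id\otimes\om)(U^*(S\otimes1)U)$, then $g_{S'}=L_\om g_S$, so $\theta(S')=\om(1)\theta(S)$. Fix $\alpha\in\Irr(\G)$ and an eigenbasis of $Q_\alpha$, and abbreviate $U_{ij}:=U^\alpha_{ij}$. The last identity says that
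\[
\sum_kU_{kj}\,h\,U_{ki}^*=\delta_{ij}h\qquad\text{for all }i,j .
\]
By \eqref{eq:conj}, the matrix $V$ with entries $V_{jk}:=(q_k/q_j)^{1/2}U_{kj}$ is the adjoint of $U_{\bar\alpha}$, hence unitary. The previous display reads $V(h\otimes Q_\alpha^{-1})V^*=h\otimes Q_\alpha^{-1}$. Thus $V$ commutes with $h\otimes Q_\alpha^{-1}$, that is,
\begin{equation}\label{eq:twist}
hU_{kj}=(q_j/q_k)\,U_{kj}h .
\end{equation}
In other words, $h^{1/2}$ is a Hilbert--Schmidt intertwiner between $U$ and its twist by the scaling group.

Let $\cH_0$ be the eigenspace of $h$ for its largest eigenvalue. It is nonzero and finite dimensional. For $\zeta\in\cH_0$, formula \eqref{eq:twist} gives $U_{kj}\zeta=0$ when $q_j>q_k$. The unitarity of $U_\alpha$ and of $V$ gives
\[
\sum_{j,k}\|U_{kj}\zeta\|^2=\dim\alpha\cdot\|\zeta\|^2=\sum_{j,k}\frac{q_k}{q_j}\|U_{kj}\zeta\|^2 .
\]
Therefore $U_{kj}\zeta=0$ also when $q_j<q_k$. When $q_j=q_k$, formula \eqref{eq:twist} shows that $U_{kj}\zeta\in\cH_0$. Since $\alpha$ was arbitrary, $\cH_0$ is invariant under $U$.
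\end{proof}

\begin{thm}\label{thm:PW}
Let $\Gamma$ be a discrete quantum group. For every $x\in\CAP(\Gamma)$ and $\delta>0$, there is $p\in\Pol(\mathfrak b\Gamma)$ with $m(|x-p|^2)<\delta$.
\end{thm}

\begin{proof}
Extend $m$ to a state $\tilde m$ of $M$, and let $\Lambda:M\to\cK$ be its GNS map. Let $\cH_b\subseteq\cH\subseteq\cK$ be the closures of $\Lambda(\Pol(\mathfrak b\Gamma))$ and $\Lambda(\CAP(\Gamma))$. We must show that $\cH_b=\cH$.

For $x\in\CAP(\Gamma)$, the component $\Delta(x)_{\bullet,\alpha}$ lies in $\CAP(\Gamma)\odot B(H_\alpha)$, because its entries are right translates of $x$. By right invariance of $m$, the formula
\[
U_\alpha(\Lambda(x)\otimes\zeta):=(\Lambda\otimes\id)(\Delta(x)_{\bullet,\alpha})\zeta
\]
defines an isometry on $\cH\otimes H_\alpha$. By co-associativity, $U:=(U_\alpha)_\alpha$ satisfies the co-representation identity. In particular, $(U_\alpha)_{12}(U_{\bar\alpha})_{13}$ fixes $\cH\otimes t_\alpha$ pointwise. Slicing the third leg shows that $U_\alpha$ is onto, so $U$ is a unitary co-representation.

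Each $\Lambda(x)$, $x\in\CAP(\Gamma)$, is a compact vector: approximate $\Delta(x)$ from $M\odot M$, apply $\Lambda\otimes\id$, and project onto $\cH$. Projecting onto an invariant subspace preserves compactness. Applying Proposition~\ref{prop:compact} to the orthogonal complement of all finite-dimensional sub-representations, we find that the latter span a dense subspace of $\cH$.

By left invariance, $(\id\otimes\tilde m)\Delta(x)=m(x)1$ for $x\in\CAP(\Gamma)$. Hence $W\Lambda(x):=(\Lambda\otimes\Lambda)\Delta(x)$ defines an isometry $W:\cH\to\cK\otimes\cK$. For $\eta\in\cK$ and $\xi\in\cH$,
\[
(\eta^*\otimes1)W\xi=\Lambda\bigl((\eta^*\otimes1)U(\xi\otimes1)\bigr),
\]
as one checks for $\xi=\Lambda(x)$ and extends by continuity. If $\xi$ lies in a finite-dimensional sub-representation, then the right-hand side lies in $\cH_b$. Thus $W\cH\subseteq\cK\otimes\cH_b$.

Similarly, for $\xi\in\cH$, $p\in\Pol(\mathfrak b\Gamma)$ and $a\in M$, we have
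\[
\bigl\langle W\xi,(\Lambda\otimes\Lambda)(\Delta(p)(a\otimes1))\bigr\rangle=\tilde m(a^*)\,\langle\xi,\Lambda(p)\rangle .
\]
The elements $\Delta(p)(a\otimes1)$ span $M\odot\Pol(\mathfrak b\Gamma)$, since $\Pol(\mathfrak b\Gamma)$ is a Hopf $*$-algebra. So if $\xi\perp\cH_b$, then $W\xi\perp\cK\otimes\cH_b$, and therefore $\xi=0$.
\end{proof}

The approximation in Theorem~\ref{thm:PW} cannot be made uniform. As in \cite{Ch,Ri}, the witness is the support projection of the co-unit. To place it in $\CAP(\Gamma)$ we use a Kazhdan projection, a device familiar from Wassermann's work \cite{Was}.

\begin{thm}
There is a profinite group $K$ whose dual $\Gamma$ satisfies $C(\mathfrak b\Gamma)\ne\CAP(\Gamma)$.
\end{thm}

\begin{proof}
Let $K$ be the group of Lemma~\ref{lem:profinite}, and let $p\in M$ be the central projection of the trivial representation. Since $\Pol(K)$ is commutative, $\Pol(\mathfrak b\Gamma)$ is spanned by the elements $\lambda(g):=(\alpha(g))_\alpha$, $g\in K$.

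Let $x$ be a linear combination of $\lambda(g_1),\dots,\lambda(g_n)$. The closed subgroup generated by the $g_i$ is proper, so it fixes a unit vector $\xi$ in some nontrivial irreducible representation of $K$. Then $\om_\xi(x)=\epsilon(x)$, whereas $\om_\xi(p)=0$ and $\epsilon(p)=1$. Thus $\|p-x\|\ge1/2$, and $p\notin C(\mathfrak b\Gamma)$.

We now show that $p\in\CAP(\Gamma)$. Identify $H_{\bar\alpha}$ with $\overline{H_\alpha}$. The component $\Delta(p)_{\alpha,\bar\beta}$ equals $t_\alpha t_\alpha^*$ if $\alpha=\beta$, and vanishes otherwise. Let $\Sigma$ be the group of Lemma~\ref{lem:kazhdan}. For $\alpha\in\Irr(K)$, let $k$ be least with $d_\alpha\le8^k-2$. If $k\ge2$, then $8^k-2\le9d_\alpha$. By Lemmas~\ref{lem:kazhdan} and~\ref{lem:profinite}, there is thus a cofinite set $I\subseteq\Irr(K)$, together with pairwise inequivalent irreducible unitary representations $\pi_\alpha$ of $\Sigma$ on spaces $E_\alpha$, $\alpha\in I$, such that $d_\alpha\le\dim E_\alpha\le9d_\alpha$.

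Let $V_\alpha:H_\alpha\to E_\alpha$ be an isometry multiplied by $(\dim E_\alpha/d_\alpha)^{1/4}$. For $s\in\Sigma$, define $a(s),b(s)\in M$ by
\[
a(s)_\alpha:=V_\alpha^*\pi_\alpha(s)V_\alpha,\qquad b(s)_{\bar\alpha}:=\overline{a(s)_\alpha}\qquad(\alpha\in I),
\]
and by zero in the other components. The map $s\mapsto a(s)\otimes b(s)$ is obtained from the unitary representation $\bigoplus_{\alpha,\beta\in I}\pi_\alpha\otimes\bar\pi_\beta$ by compressing with the bounded operator $\bigoplus_{\alpha,\beta}V_\alpha\otimes\bar V_\beta$. It therefore extends to a bounded linear map $\Phi:C^*(\Sigma)\to M\tmin M$.

By property (T), $C^*(\Sigma)$ contains a projection $e$ that acts in every unitary representation as the projection onto the invariant vectors \cite{AW}. Invariant vectors of $\pi_\alpha\otimes\bar\pi_\beta$ are intertwiners. So there are none if $\alpha\ne\beta$, while for $\alpha=\beta$ they are spanned by the unit vector corresponding to $(\dim E_\alpha)^{-1/2}1$. By our normalization, $(V_\alpha\otimes\bar V_\alpha)^*$ maps this vector to $t_\alpha$. Hence $\Phi(e)$ agrees with $\Delta(p)$ except in the finitely many components $(\alpha,\bar\alpha)$, $\alpha\notin I$. The difference lies in $M\odot M$, so $\Delta(p)\in M\tmin M$.
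\end{proof}

\section{Open questions}\label{sec:open}

The condition $c(\Gamma_1)<1$ entered only through the estimate $c_u\le c^{k(u)}$. It can fail for non-unimodular quantum groups, for instance for the dual of $\prod_nSU_{q_n}(2)$ with $q_n\to0$.

\begin{question}
Is Theorem~\ref{thm:main}(\ref{it:wap}) true without the assumption $c(\Gamma_1)<1$?
\end{question}

Our counterexamples use the tree-like structure of a free product, but the estimate \eqref{eq:small} is available for every discrete quantum group.

\begin{question}
Suppose that $c_\alpha\to0$ as $\alpha\to\infty$ in $\Irr(\G)$. If $\WAP(\Gamma)$ has an invariant mean, must $\Gamma$ be amenable?
\end{question}

The proof of Proposition~\ref{prop:liouville} relies on the vectors $t_\alpha$, and hence on discreteness.

\begin{question}
Do the completely almost periodic elements of every locally compact quantum group have an invariant mean?
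\end{question}

\appendix

\section{Auxiliary results}

\begin{lem}\label{lem:blocks}
Let $(p_i)_{i\in I}$ and $(p_i')_{i\in I}$ be two families of mutually orthogonal central projections in $M$. Suppose that $Z\in M\tn M$ is the weak$^*$ sum of the elements $Z_i:=(p_i\otimes p_i')Z$, and that each $Z_i$ lies in $M\odot M$. Then $T_Z$ is weakly compact.
\end{lem}

\begin{proof}
The range $E_i\subseteq p_i'M$ of $T_{Z_i}$ is finite dimensional, so the $\ell^2$-direct sum $E$ of the spaces $E_i$ is reflexive. We have $\|T_{Z_i}\om\|\le\|Z\|\,\|p_i\om\|$ and $\sum_i\|p_i\om\|\le\|\om\|$. Hence $\om\mapsto(T_{Z_i}\om)_i$ is a bounded map into $E$. The summation map $E\to M$ is contractive because the $p_i'$ are orthogonal and central. The composition of these two maps is $T_Z$.
\end{proof}

The constructions in the next two lemmas are in the spirit of Kassabov and Nikolov \cite{KN}.

\begin{lem}\label{lem:kazhdan}
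There is a discrete group $\Sigma$ with property (T) that has, for every $k\ge1$, at least $2^{k^2}$ pairwise inequivalent irreducible unitary representations of dimension $8^k-2$.
\end{lem}

\begin{proof}
Let $\mathcal R:=\F_2\langle x_1,x_2,x_3\rangle$ be the free unital algebra, and let $\Sigma:=EL_3(\mathcal R)$ be the group generated by the elementary $3\times3$ matrices over $\mathcal R$. By the theorem of Ershov and Jaikin-Zapirain \cite{EJ}, $EL_n$ of any finitely generated unital ring has property (T) for $n\ge3$.

Send $x_1,x_2$ to a fixed generating pair of the ring $M_k(\F_2)$, and $x_3$ to an arbitrary matrix. This gives $2^{k^2}$ surjections $\mathcal R\to M_k(\F_2)$. Their kernels are distinct: each contains an element $x_3-f(x_1,x_2)$ that lies in none of the others. Each surjection maps $\Sigma$ onto $EL_3(M_k(\F_2))=SL_{3k}(\F_2)$. The latter acts faithfully and doubly transitively on the $8^k-1$ nonzero vectors of $\F_2^{3k}$, and so has a faithful irreducible representation of dimension $8^k-2$. In the resulting representation of $\Sigma$, the elementary matrix $e_{12}(r)$ acts trivially exactly when $r$ lies in the kernel of the surjection. These representations are therefore pairwise inequivalent.
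\end{proof}

\begin{lem}\label{lem:profinite}
There is a profinite group $K$ that is not topologically finitely generated and that has, for all sufficiently large $k$, at most $2^{k^2}$ irreducible representations of dimension at most $8^k$.
\end{lem}

\begin{proof}
Choose primes $p_n\ge2^{n^2+2}$, and put
\[
G_n:=PSL_2(\F_{p_n}),\qquad k_n:=p_n^{4n},\qquad K:=\prod_{n\ge1}G_n^{k_n}.
\]
Since $k_n>|G_n|^n$, for any $n$ elements of $G_n^{k_n}$ there are two coordinates at which each of them has equal entries. So $G_n^{k_n}$ is not generated by $n$ elements, and $K$ is not topologically finitely generated.

The group $G_n$ has at most $p_n$ irreducible representations, and the nontrivial ones have dimension at least $(p_n-1)/2\ge p_n^{1/2}$. Hence an irreducible representation of $K$ of dimension at most $d$ is trivial on $G_n^{k_n}$ for $n>\nu:=(2\log_2d)^{1/2}$. With $s:=8\nu+4$, the number of such representations is at most
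\[
d^s\prod_{n\le\nu}\bigl(1+p_n^{1-s/2}\bigr)^{k_n}\le d^s\exp\Bigl(\sum_np_n^{-1}\Bigr)\le3d^s .
\]
For $d=8^k$ this is $2^{O(k^{3/2})}$.
\end{proof}

\end{document}
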